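\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\eps}{\epsilon}

\title{The Sharp Tradeoff for Shallow, Low, and Light Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Elkin and Solomon determined, up to constant factors, the worst-case
lightness of spanning trees of depth $h$ in $n$-point metric spaces. We
determine it up to a factor of $1+o(1)$ whenever $h\to\infty$, uniformly in
$n$. We solve the uniform line exactly, in terms of the Delannoy numbers, and
show that asymptotically no metric space is worse. At depth $\log_2 n$, for
example, the optimal lightness is $(0.214\ldots+o(1))\log_2 n$. The extremality
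of the line fails at depth two.

We also determine the price of root-stretch $1+\eps$. It is an \emph{additive}
$2/(\eps+2/n)$ in the lightness, with no loss in depth. This is tight up to a
constant factor for all $n$, $h$ and $\eps$, and up to $1+o(1)$ whenever the
depth and the lightness both tend to infinity.
\end{abstract}

\section{Introduction}

\subsection{Background and Main Results}

Let $M$ be an $n$-point metric space with a designated root $r$. The
\emph{lightness} of a spanning tree of $M$ is its weight divided by the weight
of a minimum spanning tree (henceforth, MST). Its \emph{depth} is the largest
number of edges on a path from $r$. Let $\Psi(n,h)$ be the supremum, over all
$M$ and $r$, of the least lightness of a spanning tree of depth at most $h$.

Dinitz, Elkin and Solomon \cite{DES} initiated the study of such
\emph{low-light trees}. They showed that the optimal lightness is
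$\Theta(h\,n^{1/h})$ for $h<\log n$, and they gave matching bounds, again up to
constant factors, for $h\ge\log n$. Their lower bounds hold in the
\emph{uniform line} $\vartheta_n$, which consists of $n$ consecutive integers.
Their upper bounds turn the MST into a Hamiltonian path, a step that by itself
can lose a factor of two. This leaves two questions. What is the true tradeoff
on the line? And is a general metric space any worse?

To state the answers, let $D(k,h)$ be the \emph{Delannoy numbers}, defined by
$D(k,0)=D(0,h)=1$ and $D(k,h)=D(k,h-1)+D(k-1,h-1)+D(k-1,h)$. Write
$x_+=\max\{x,0\}$, and set
\[
a(k,h)=\frac{D(k,h)-1}{2},\qquad
L(n,h)=\sum_{k\ge0}\Bigl(1-\frac{a(k,h)}{n-1}\Bigr)_+ .
\]

\begin{theorem}\label{thm:line}
For all $n\ge2$ and $h\ge1$, the least lightness of a spanning tree of
$\vartheta_n$ of depth at most $h$ that is rooted at an endpoint is exactly
$L(n,h)$. If the root may be chosen freely, the least weight is exactly
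$\sum_{k\ge0}(n-D(k,h))_+$.
\end{theorem}

\begin{theorem}\label{thm:main}
As $h\to\infty$, uniformly in $n$, we have $\Psi(n,h)=(1+o(1))\,L(n,h)$.
\end{theorem}

When $h$ and $L(n,h)$ both tend to infinity, $L(n,h)=(1+o(1))\psi$, where
$\psi=\psi(n,h)>0$ solves
\begin{equation}\label{eq:psi}
\psi\arsinh(h/\psi)+h\arsinh(\psi/h)=\ln n .
\end{equation}
In particular, Theorem~\ref{thm:main} gives the following values, each up to a
factor of $1+o(1)$.
\begin{enumerate}
\item If $h\to\infty$ and $h=o(\log n)$, then $\Psi(n,h)$ is $h\,n^{1/h}/(2e)$.
\item If $h=\lceil\log_2 n\rceil$, then $\Psi(n,h)$ is
$0.214\ldots\cdot\log_2 n$. The construction of \cite{DES} guarantees
$2\log_2 n$ at this depth.
\item If $h/\log n\to\infty$ and $h=n^{o(1)}$, then $\Psi(n,h)$ is
$\ln n/\ln(h/\ln n)$.
\item If $h=\lceil n^{c}\rceil$ for a fixed $c\in(0,1)$, and $1/c$ is not an
integer, then $\Psi(n,h)$ is $\lceil1/c\rceil$.
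\end{enumerate}

One would like the line to be extremal at every depth. This is false: at depth
two, some tree metrics are worse by a constant factor than \emph{every} subset
of the real line (Theorem~\ref{thm:two}). We do not determine the leading
constant for a fixed $h\ge2$. For a large fixed $h$ and $n\to\infty$, our upper
bound is within a factor of $1+O(\sqrt{\ln h/h})$ of $\psi$
(Theorem~\ref{thm:upper}).

\subsection{Lower Bounds for Euclidean Spanners}

Arya et al.\ \cite{ADMSS} constructed Euclidean spanners with logarithmic
hop-diameter and lightness. Improving on Agarwal et al.\ \cite{AWY}, Dinitz et
al.\ proved that this combination is optimal up to constant factors. Bhore and
Milenkovi\'c \cite{BM} obtained the tight order $\Delta\,n^{2/\Delta}$ of the
lightness for hop-diameter $\Delta=O(\log n)$. We show that every spanning
subgraph of $\vartheta_n$ with hop-diameter $2h$ has lightness at least
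$(1-o(1))\psi(n,h)$, provided that $h,\psi\to\infty$. This bound applies to
spanners of any stretch. When the stretch is unrestricted its constant is
optimal, by Theorem~\ref{thm:main}.

\subsection{Shallow-Low-Light Trees}

A spanning tree $S$ has \emph{root-stretch} $1+\eps$ if
$d_S(r,v)\le(1+\eps)\,d(r,v)$ for every point $v$. Define $\Psi(n,h,\eps)$ like
$\Psi(n,h)$, with this additional requirement. In \cite{DES}, root-stretch
$1+\eps$ is achieved by multiplying the lightness by $O(1/\eps)$ and nearly
doubling the depth. The second loss matters as well, since for small $h$ the
depth appears in the exponent of $n$. We remove both losses. Let
\[
\sigma(n,\eps)=\frac{2}{\eps+2/n}.
\]

\begin{theorem}\label{thm:sllt}
For all $n\ge2$, $h\ge1$ and $\eps\ge0$, we have
$\Psi(n,h,\eps)=\Theta\bigl(L(n,h)+\sigma(n,\eps)\bigr)$, with absolute
constants. If $h\to\infty$ and $L(n,h)+\sigma(n,\eps)\to\infty$, then
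\[
\Psi(n,h,\eps)=(1+o(1))\bigl(L(n,h)+\sigma(n,\eps)\bigr).
\]
\end{theorem}

An additive bound with a constant-factor loss in depth is not hard to derive
from known constructions. The content of the theorem lies in the exact depth
and in the two leading constants, which a single metric space forces
simultaneously.

\subsection{Overview and Our Techniques}

On the line, the farthest child of the root splits the problem into three
smaller ones. This yields the Delannoy recurrence, and it replaces the linear
programming argument of \cite{DES} by a short induction.

For general metric spaces the difficulty is the factor of two. In a preorder of
the MST every subtree is an interval with two ends, and a construction on the
line puts load on both. We build the tree in rounds, and in each round we
choose the order so that, for every large subtree, one of the two ends is free.
Each MST edge then pays double in at most two rounds. When the lightness is
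bounded we cannot afford even one additional unit of load, and a separate
construction is used.

These trees contain edges that lead back toward the root, and such edges harm
the root-stretch. To prove Theorem~\ref{thm:sllt} we confine them to clusters
of tiny diameter, which are reached from the root in three hops.

\subsection{Related Work}

Shallow-light trees were introduced by Awerbuch et al.\ \cite{ABP}. Khuller,
Raghavachari and Young \cite{KRY} found the exact tradeoff $1+2/\eps$ when the
depth is unrestricted. Lemma~\ref{lem:kry} is a small refinement of their
argument, and Section~\ref{sec:spider} adapts their lower bound instance. Le et
al.\ \cite{LSTTZ} recently improved the constant $2$ in Euclidean spaces. Elkin
and Solomon \cite{ES11,ES15} obtained tradeoffs that also involve the maximum
degree, for trees and for spanners. These tradeoffs, like those of
\cite{DES,BM}, are tight up to constant factors. We make no claim about degrees.

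B\"ohm et al.\ \cite{BHMNS} compute optimal bounded-depth trees on a path by
dynamic programming, and the depth labels of Section~\ref{sec:line} come from
that line of work. The binomial recurrence in Lemma~\ref{lem:mono} appears, for
paths, in \cite{DES} and in Griewank's checkpointing scheme \cite{Gri}. Our
preorder is a form of the heavy-path idea of Sleator and Tarjan \cite{ST}.

\subsection{The Structure of the Paper}

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:lower} solves the line
and treats depth two, and Section~\ref{sec:euc} derives the bound for spanners.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and
Theorem~\ref{thm:sllt} in Section~\ref{sec:sllt}. The estimates for Delannoy
numbers are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

We write $d$ for the metric, $\omega$ for weight, and $\rho(v)=d(r,v)$. As in
\cite{DES}, distinct points may be at distance zero.

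Let $T$ be a rooted tree on points of $M$. A \emph{branch} of $T$ is the subtree
of a child of the root. A \emph{shortcutting} of $T$ is a tree $S$ with the same
vertices and the same root. An edge $(x,y)$ of $S$ \emph{covers} the edges on
the path between $x$ and $y$ in $T$. The \emph{load} of an edge $e$ of $T$ is
the number of edges of $S$ that cover it, and the load of $S$ is the maximum of
these numbers. By the triangle inequality,
\[
\omega(S)\le\sum_{e\in T}\mathrm{load}(e)\,\omega(e).
\]
A shortcutting is \emph{monotone} if the parent in $S$ of each vertex is one of
its ancestors in $T$. In this case $d_S(r,v)\le d_T(r,v)$ for every $v$.

The numbers $a(k,h)$ satisfy $a(0,h)=a(k,0)=0$ and
\begin{equation}\label{eq:rec}
a(k,h)=1+a(k,h-1)+a(k-1,h-1)+a(k-1,h).
\end{equation}
We use the standard identity (see, e.g., \cite{BS})
\begin{equation}\label{eq:sum}
D(k,h)=\sum_{j\ge0}2^j\binom kj\binom hj .
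\end{equation}
It shows that $a(k,h)$ is a polynomial of degree $k$ in $h$ when $k\ge1$.

For real $p,q>0$, let $\Phi(p,q)=p\arsinh(q/p)+q\arsinh(p/q)$. This function is
homogeneous of degree one, and its partial derivatives are $\arsinh(q/p)$ and
$\arsinh(p/q)$. Since $p\arsinh(q/p)\ge0.88\min\{p,q\}$, we have
\begin{equation}\label{eq:elastic}
\Phi(p',q)-\Phi(p,q)\ge0.88\,\min\{p,q\}\,\ln(p'/p)\qquad\text{for }p'\ge p .
\end{equation}
For real $x>1$, define $\psi(x,h)$ by $\Phi(\psi(x,h),h)=\ln x$, in agreement
with \eqref{eq:psi}. Throughout, $\psi$, $L$ and $\sigma$ stand for $\psi(n,h)$,
$L(n,h)$ and $\sigma(n,\eps)$, and
\[
m=\min\{\psi,h\},\qquad K=1+\psi/h,\qquad
\kappa=\min\Bigl\{k:\tbinom{h+k}{k}\ge n\Bigr\}.
\]
From these definitions and $\arsinh x\ge\ln(1+x)$ we get
\begin{equation}\label{eq:basic}
\psi\le Km\le2\psi,\qquad n\ge e^{m},\qquad n\ge K^h .
\end{equation}
In particular, $\psi\le2\sqrt n$ for $h\ge2$.

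An asymptotic statement refers to an arbitrary sequence of parameters that
satisfies its hypotheses, so in proving it we may pass to subsequences. The next
two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:del}
For positive integers $p$ and $q$,
\[
\frac{e^{\Phi(p,q)}}{10\sqrt{\min\{p,q\}}}\le D(p,q)\le e^{\Phi(p,q)} .
\]
\end{lemma}

\begin{lemma}\label{lem:stab}
\begin{enumerate}
\item[(a)] Suppose that $m\to\infty$. Let $j\ge0$ be a fixed integer, and let
$x=nK^{-j}e^{o(m)}$. Then $\psi(x,h-j)$ and $\sum_{k\ge0}(1-D(k,h-j)/x)_+$ are
both $(1+o(1))\psi$. In particular, $L=(1+o(1))\psi$.
\item[(b)] If $h\to\infty$ and $\psi$ is bounded, then eventually
$a(\lceil\psi\rceil+1,h)\ge n-1$. Hence $L$ is bounded.
\item[(c)] For all $n$ and $h$, $\kappa\le4L$. If $\psi\to\infty$ and
$h/\psi\to\infty$, then $\kappa\le(1+o(1))\psi$.
\end{enumerate}
\end{lemma}

\section{Lower Bounds}\label{sec:lower}

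\subsection{The Uniform Line}\label{sec:line}

Let $f(N,h)$ be the least weight of a tree on $\{0,1,\ldots,N\}$ that is rooted
at $0$ and has depth at most $h$. Thus $f(0,h)=0$, and $f(N,0)=\infty$ for
$N>0$. In this section loads refer to the path $(0,1,\ldots,N)$.

We call a tree on the line \emph{normal} if its vertices carry labels, the root
alone has label $0$, and every other vertex is attached to a nearest vertex of
smaller label. Given any tree, we can label each vertex by its depth and
reattach it in this way. This increases neither the weight nor the depth. In a
normal tree, the edge from a vertex $v$ to its parent passes over no vertex
whose label is smaller than that of $v$.

\begin{lemma}\label{lem:line}
We have $f(N,h)=\sum_{k\ge0}(N-a(k,h))_+$. Moreover, if $N\le a(k,h)$, then some
optimal tree has load at most $k$.
\end{lemma}

\begin{proof}
We use induction on $N$, and may assume that $N,h\ge1$. Normalize an optimal
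tree as above, and let $c$ be the rightmost vertex of label $1$. No edge passes
over $c$. Removing the edge $(0,c)$ therefore leaves three edge-disjoint trees:
\begin{itemize}
\item the vertex $c$ with the $A$ points to its right, of depth at most $h-1$;
\item the vertex $c$ with its $B$ descendants to its left, of depth at most $h-1$;
\item the vertex $0$ with the remaining $C$ points, of depth at most $h$.
\end{itemize}
Each of them lies on distinct integers and has its root at one end, and moving
its points to consecutive integers does not increase its weight. Also,
$c=1+B+C$. Hence
\begin{equation}\label{eq:split}
f(N,h)\ge1+B+C+f(A,h-1)+f(B,h-1)+f(C,h),\qquad A+B+C=N-1 .
\end{equation}
Conversely, every such triple $(A,B,C)$ yields a tree whose weight is the
right-hand side: place the $C$ points first, then the $B$ points, then $c$, and
then the $A$ points.

By \eqref{eq:rec}, for every $j\ge1$,
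\begin{equation}\label{eq:term}
(N-a(j,h))_+\le(A-a(j,h-1))_++(B-a(j-1,h-1))_++(C-a(j-1,h))_+ .
\end{equation}
Sum \eqref{eq:term} over $j\ge1$, and add the identity $N=(1+B+C)+A$. By the
induction hypothesis, the right-hand side of the result is that of
\eqref{eq:split}. This proves the lower bound.

For the upper bound, let $k$ satisfy $a(k-1,h)<N\le a(k,h)$. If $k=1$, then
$N\le h$ and we take the path. Otherwise, by \eqref{eq:rec}, we can choose $A$,
$B$ and $C$ with sum $N-1$ such that
\begin{gather*}
a(k-1,h-1)\le A\le a(k,h-1),\qquad a(k-2,h-1)\le B\le a(k-1,h-1),\\
a(k-2,h)\le C\le a(k-1,h).
\end{gather*}
The three differences on the right of \eqref{eq:term} are then all non-negative
for $j<k$, and all non-positive for $j\ge k$. So \eqref{eq:term} is an equality
for every $j$. By induction, the load is at most $1+(k-1)$ to the left of $c$,
and at most $k$ to its right.
\end{proof}

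\begin{proof}[Proof of Theorem~\ref{thm:line}]
The first assertion is Lemma~\ref{lem:line} with $N=n-1$. For the second, note
that in a normal tree no edge passes over the root. If the root has $N_1$ points
on its left and $N_2$ on its right, then the least weight is
\[
f(N_1,h)+f(N_2,h)\ge\sum_{k\ge0}(n-1-2a(k,h))_+=\sum_{k\ge0}(n-D(k,h))_+ .
\]
Equality holds when $|N_1-N_2|\le1$.
\end{proof}

Applying the theorem to each component of a forest and summing gives the
following.

\begin{corollary}\label{cor:forest}
A rooted forest on $N$ distinct integers, with at most $j$ components and depth
at most $h$, has weight at least $\sum_{k\ge0}(N-jD(k,h))_+$.
\end{corollary}

\subsection{Depth Two}

Since $a(k,2)=k^2+k$, we have $L(n,2)=(2/3+o(1))\sqrt n$. The next theorem shows
that the hypothesis $h\to\infty$ cannot be dropped from Theorem~\ref{thm:main},
even if $\vartheta_n$ is replaced by a non-uniform line.

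\begin{theorem}\label{thm:two}
Every set of $n$ points on the real line has, for every root, a spanning tree of
depth at most two and lightness at most $\sqrt{n/2}+O(1)$. On the other hand,
$\Psi(n,2)\ge(3/4-o(1))\sqrt n$ along an infinite sequence of values of $n$.
\end{theorem}

\begin{proof}
Scale the points so that they span an interval of length $1$. Take a randomly
shifted grid of spacing $s=\sqrt{2/n}$. Join each non-root point to its nearest
grid point, and join each grid point that is used to $r$. The expected weight is
at most $ns/4+1/(2s)+O(1)=\sqrt{n/2}+O(1)$. Now move each such grid point to a
median of its neighbors, chosen among the neighbors themselves. This does not
increase the weight, and it produces a spanning tree of depth at most two.

For the second assertion, let $t=2^{j+1}$. Take a path $(0,1,\ldots,t)$ with
unit edges, rooted at $0$, and place $i$ \emph{marked} points at vertex $i$.
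Join vertex $t$ by a unit edge to the top of a complete binary tree with $2^j$
leaves. In this binary tree, a vertex of height $i$ is at distance $1-2^{-i}$
from the leaves below it. Place $t$ marked points at each leaf. The metric space
consists of the marked points and all the vertices. It has $n=t^2+O(t)$ points,
at least $t^2$ of them marked, and its MST weighs at most
$t+1+\sum_{i\ge1}t\,4^{-i}=4t/3+1$.

We claim that every point $u$ satisfies
\[
\sum_{v\text{ marked}}(1-d(u,v))_+\le\rho(u).
\]
At vertex $i$ of the path both sides equal $i$. At a vertex of height $i$ in the
binary tree, the leaves below contribute $t\cdot2^i\cdot2^{-i}=t\le\rho(u)$, and
all other marked points are at distance at least $1$. This proves the claim.

Now let $u$ be a child of the root in a tree of depth two. By the claim, the
edges at $u$ weigh at least the number of marked points among $u$ and its
children. Hence the whole tree weighs at least $t^2$, and its lightness is at
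least $(3/4-o(1))t$.
\end{proof}

\section{Euclidean Spanners}\label{sec:euc}

A graph of hop-diameter $2h$ may have hop-radius larger than $h$, so the
following bound does not follow directly from Theorem~\ref{thm:line}.

\begin{theorem}\label{thm:euc}
If $m\to\infty$, then every spanning subgraph $G$ of $\vartheta_n$ with
hop-diameter at most $2h$ has lightness at least $(1-o(1))\psi$.
\end{theorem}

\begin{proof}
We may assume that $\omega(G)\le\psi\cdot(n-1)$. Split the $n-1$ gaps between
consecutive points into $J=\lfloor m\rfloor$ runs of nearly equal length. In
each run, choose a gap that is crossed by at most $2J\psi$ edges. Call a side of
a chosen gap \emph{good} if it is spanned by a subforest of $G$ with at most
$2J\psi$ components and depth at most $h-1$.

Every chosen gap has a good side. Otherwise, each side contains a point that
needs at least $h$ hops within that side to reach an endpoint of a crossing
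edge. These two points would be at least $2h+1$ hops apart.

Add one artificial gap before the first point and one after the last, and regard
their empty sides as good. In the resulting sequence there are two consecutive
gaps such that the left side of the first and the right side of the second are
good. These sides are disjoint, and they miss only $O(n/J)$ points. So $G$
contains a forest on $(1-o(1))n$ points, with depth at most $h-1$ and at most
$4J\psi=K\cdot\Theta(m^2)$ components. By Corollary~\ref{cor:forest} and
Lemma~\ref{lem:stab}(a) with $j=1$, this forest weighs at least $(1-o(1))n\psi$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

All the constructions in this section apply to an arbitrary rooted tree $T$. We
obtain Theorem~\ref{thm:main} by applying them to the MST.

\subsection{Monotone Shortcuttings}

\begin{lemma}\label{lem:mono}
If every branch of $T$ has fewer than $\binom{h+k}{k}$ vertices, then $T$ has a
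monotone shortcutting of depth at most $h$ and load at most $k$.
\end{lemma}

\begin{proof}
We use induction on $h+k$. If $h=0$ or $k=0$, then $T$ has no branches.
Otherwise, we treat each branch separately. Let $N=\binom{h-1+k}{k}$. If the
branch has fewer than $N$ vertices, use the induction hypothesis with depth
$h-1$. If not, let $y$ be a lowest vertex of the branch whose subtree has at
least $N$ vertices, and join $y$ to the root. By induction, the subtree of $y$
has a monotone shortcutting of depth $h-1$ and load $k$. The rest of the branch
has fewer than $\binom{h+k-1}{k-1}$ vertices, so together with the root it has
one of depth $h$ and load $k-1$. The new edge adds at most one to the load of
any edge, and it covers no edge inside the subtree of $y$.
\end{proof}

\subsection{Upper Bounds for Unbounded Lightness}

The next lemma is our main construction.

\begin{lemma}\label{lem:rounds}
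Let $p_1,q_1,\ldots,p_t,q_t$ be positive integers with
$\prod_{i}(D(p_i,q_i)/4)\ge n$. Then every rooted tree $T$ with at most $n$
vertices has a shortcutting of depth at most $\sum_iq_i$ and load at most
$\sum_ip_i+2\max_ip_i$.
\end{lemma}

\begin{proof}
The construction proceeds in $t$ rounds. Initially all vertices are
\emph{active}. Consider round $i$, and let $X$ be the set of active vertices.
Write $p=p_i$, $q=q_i$ and $b=a(p,q)+1$. Note that $b\ge2$ and $b>D(p,q)/2$.

Call the subtree of a vertex \emph{big} if it contains at least $b$ active
vertices. List $X$ according to a preorder of $T$ in which the children of every
vertex are visited in non-decreasing order of the number of active vertices in
their subtrees. The active vertices of any subtree form an interval of this
list. Cut the list after the last element of each big subtree. Then divide each
resulting segment, from left to right, into \emph{blocks} of $b$ elements; the
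last block of a segment may be shorter.

The first element of a block is its \emph{leader}. By Lemma~\ref{lem:line}, we
can connect each block to its leader by a tree of depth at most $q$, so that at
most $p$ edges pass over any gap of the list. Only the leaders remain active.
The root of $T$ is always a leader.

\smallskip\noindent\emph{Depth.}
If $|X|<b$, there is a single block. Otherwise the whole tree is big, and the
number of segments equals the number of cuts. If a vertex has a child with a big
subtree, then its last child has a big subtree, and this subtree ends at the
same element of the list as the subtree of the vertex itself. Hence every cut
comes from a minimal big subtree. Minimal big subtrees are disjoint, so there
are at most $|X|/b$ segments and at most $2|X|/b$ blocks. Thus at most
$\max\{1,2|X|/b\}$ vertices stay active, and after $t$ rounds only the root is
active. The edges added in all the rounds form a tree of depth at most
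$\sum_iq_i$.

\smallskip\noindent\emph{Load.}
Fix an edge $e$ of $T$, and let $I$ be the interval of active vertices below $e$
in the current round. A new edge covers $e$ only if exactly one of its endpoints
is in $I$, and then it passes over one of the two ends of $I$. At most $p$ new
edges pass over each end, and none passes over a boundary between blocks. So the
round adds at most $2p$ to the load of $e$. More precisely:
\begin{itemize}
\item If $I$ is empty, the round adds nothing.
\item If $|I|\ge b$, the right end of $I$ is a cut, and the round adds at most $p$.
\item If $I$ consists of a single leader, the left end of $I$ is a boundary, and
the round adds at most $p$.
\item If $|I|<b$, then no cut lies strictly inside $I$, since a big subtree
either contains the subtree below $e$ or is disjoint from it. Hence $I$ contains
at most one leader.
\end{itemize}
Consequently, a round adds more than $p$ only if $|I|$ drops in it from at least
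$2$ to at most $1$, or from $1$ to $0$. Each of these happens at most once.
\end{proof}

\begin{theorem}\label{thm:upper}
If $m$ exceeds an absolute constant, then every rooted tree with at most $n$
vertices has a shortcutting of depth at most $h$ and load at most
$\bigl(1+O(\sqrt{\ln m/m})\bigr)\psi$.
\end{theorem}

\begin{proof}
Let $t=\lceil\sqrt{m/\ln m}\,\rceil$ and $\delta=C\sqrt{\ln m/m}\le1$, where $C$
is a large constant. Write $h=q_1+\cdots+q_t$ with each $q_i$ equal to
$\lfloor h/t\rfloor$ or $\lceil h/t\rceil$, and let
$p_i=\lceil(1+\delta)\psi q_i/h\rceil$. Then $\min\{p_i,q_i\}\le3m$. By
Lemma~\ref{lem:del}, the homogeneity of $\Phi$, and \eqref{eq:elastic},
\begin{align*}
\sum_i\ln\frac{D(p_i,q_i)}4&\ge\Phi((1+\delta)\psi,h)-t\ln\bigl(40\sqrt{3m}\bigr)\\
&\ge\ln n+0.88\,m\ln(1+\delta)-O(\sqrt{m\ln m})\ \ge\ \ln n .
\end{align*}
Lemma~\ref{lem:rounds} now gives depth at most $h$ and load at most
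$(1+\delta)\psi+t+O(\psi/t+1)=(1+O(\delta))\psi$.
\end{proof}

\subsection{Upper Bounds for Bounded Lightness}

Here we bound the \emph{expected} load of each edge in a random shortcutting.

\begin{lemma}\label{lem:bounded}
Fix $k\ge1$. Suppose that $h\to\infty$ and $a(k,h)/(n-1)\to\theta\in(0,\infty]$.
Then every rooted $n$-vertex tree $T$ has a shortcutting of depth at most $h$
and weight at most $(k+1-\min\{\theta,1\}+o(1))\,\omega(T)$.
\end{lemma}

\begin{proof}
Fix $0<\beta<\min\{\theta,1\}$, and fix $\delta\in(0,1/2)$ with
$(1-2\delta)^k\theta>\beta$. Let $h'=\lfloor(1-2\delta)h\rfloor$. Implied
constants may depend on $k$, $\theta$, $\beta$ and $\delta$. Since $a(k,\cdot)$
is a polynomial of degree $k$,
\begin{equation}\label{eq:slack}
n=O(h^k)\qquad\text{and}\qquad a(k,h')-\beta n=\Omega(h^k).
\end{equation}

The \emph{core} of $T$ consists of the root and all vertices whose subtrees have
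at least $\binom{\lfloor\delta h\rfloor+k}{k}=\Omega(h^k)$ vertices. By
Lemma~\ref{lem:mono}, the subtrees that hang from the core can be attached to it
with depth $\delta h$ and load $k$, without covering any core edge. The core has
$O(1)$ leaves. Its root, leaves and branching vertices are called
\emph{junctions}; there are $O(1)$ of them.

Choose $U$ uniformly in $[0,1)$. A core vertex of depth $i$ in $T$ is a
\emph{station} if it is a junction, or if
$\lfloor\beta i+U\rfloor>\lfloor\beta(i-1)+U\rfloor$. The latter event has
probability $\beta$. A path from the root contains at most $\beta n+O(1)$
stations. Every core vertex that is not a station keeps its parent in $T$, and
so it reaches a station within $\lceil1/\beta\rceil$ hops.

We connect the stations from the top down, giving the root \emph{budget} $h'$.
Let $x$ be a station with budget $j\ge1$, and consider each direction in which
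the core continues below $x$. Let $y$ be the station that lies
\[
a(k,j)-a(k,j-1)=1+a(k-1,j)+a(k-1,j-1)
\]
stations further down in this direction, or the next junction if it comes first.
Join $y$ to $x$, and give it budget $j-1$. Split the stations strictly between
$x$ and $y$ into an upper run of at most $a(k-1,j)$ stations and a lower run of
at most $a(k-1,j-1)$ stations. By Lemma~\ref{lem:line}, we can attach the upper
run to $x$ with depth $j$, and the lower run to $y$ with depth $j-1$, each with
load $k-1$.

The budget never reaches zero. Indeed, along a path from the root only $O(1)$
steps are cut short by a junction, each by $O(h^{k-1})$ stations. The path to a
station with budget zero would therefore contain at least
$a(k,h')-O(h^{k-1})$ stations, contradicting \eqref{eq:slack}.

So every station gets depth at most $h'$, and the total depth is at most
$h'+\lceil1/\beta\rceil+\delta h\le h$. A core edge has load at most $k$ if its
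lower endpoint is a station, and at most $k+1$ otherwise. The expected weight is
thus at most $(k+1-\beta)\,\omega(T)$. Finally, let $\beta$ tend to
$\min\{\theta,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:line}, $\Psi(n,h)\ge L$. For the upper bound, we may assume
that $\psi$ either tends to infinity or is bounded. In the first case
$m\to\infty$, and we apply Theorem~\ref{thm:upper} and Lemma~\ref{lem:stab}(a).

In the second case, pass to a subsequence on which each ratio $a(j,h)/(n-1)$
converges in $[0,\infty]$. By Lemma~\ref{lem:stab}(b), there is a least index
$k$ for which the limit $\theta$ is positive, and $k\ge1$. Since
$a(k+1,h)/a(k,h)\to\infty$, we have $L\to k+(1-\theta)_+=k+1-\min\{\theta,1\}$.
Lemma~\ref{lem:bounded} matches this value.
\end{proof}

\section{Shallow-Low-Light Trees}\label{sec:sllt}

\subsection{Upper Bounds}

Let $T$ be an MST of $M$. We first secure the root-stretch, following
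\cite{KRY}, and only then reduce the depth.

\begin{lemma}\label{lem:kry}
There is a rooted spanning forest $F\subseteq T$, with $r$ among its roots, such
that:
\begin{enumerate}
\item the sum of $\rho(x)$ over all roots $x$ is at most $\sigma\cdot\omega(T)$;
\item for every $v$, the quantity $\ell(v)=\rho(x)+d_F(x,v)$, where $x$ is the
root of the component of $v$, is at most $(1+\eps)\rho(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a point farthest from $r$. There is a walk in $T$ from $r$ to $z$
that visits all the vertices and has length at most $2\omega(T)-\rho(z)$. Set
$b_0=r$ and follow this walk. Suppose that we arrive at $v$ after walking a
distance $s$ since the last break-point $b_{i-1}$. If
$\rho(b_{i-1})+s>(1+\eps)\rho(v)$, then set $b_i=v$.

Let $b_j$ be the last break-point, let $s^*$ be the distance walked up to it,
and let $R$ be the sum of $\rho$ over the distinct break-points. Summing the
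defining inequalities gives $\eps R\le s^*-\rho(b_j)$. The rest of the walk has
length at least $\rho(z)-\rho(b_j)$, so
$s^*\le2\omega(T)-2\rho(z)+\rho(b_j)$. Since $R\le n\rho(z)$, we obtain
$\eps R\le2\omega(T)-2R/n$, that is, $R\le\sigma\cdot\omega(T)$.

Add to $T$ an edge from $r$ to each break-point. In the resulting graph, every
$v$ is within distance $(1+\eps)\rho(v)$ of $r$. Take a shortest-path tree
rooted at $r$, and delete the added edges from it to obtain $F$.
\end{proof}

We use the following standard way of \emph{cutting a forest at size $N$}. As
long as some non-root vertex has at least $N$ vertices in its current subtree,
detach a lowest such vertex from its parent, making it a root. In the end every
branch has fewer than $N$ vertices. The detached subtrees are disjoint, so an
original branch or forest with $s$ vertices yields at most $s/N$ new roots.

\begin{lemma}\label{lem:all}
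For all $n$, $h$ and $\eps$, we have
$\Psi(n,h,\eps)\le\sigma+(1+1/h)\kappa+1\le\sigma+9L$.
\end{lemma}

\begin{proof}
Cut $F$ at size $N=\binom{h-1+\kappa}{\kappa}$. This creates at most
$n/N\le1+\kappa/h$ new roots. Join all roots other than $r$ to $r$. As
$\rho(v)\le\omega(T)$ for every $v$, these edges weigh at most
$(\sigma+1+\kappa/h)\,\omega(T)$. Apply Lemma~\ref{lem:mono} to each component,
with depth $h-1$ and load $\kappa$. The resulting tree has depth at most $h$,
and it reaches each $v$ by a path of length at most $\ell(v)$. The second
inequality follows from Lemma~\ref{lem:stab}(c) and $L\ge1$.
\end{proof}

The next lemma handles the range in which monotone shortcuttings are too heavy.

\begin{lemma}\label{lem:three}
Suppose that $m\to\infty$, $h=O(\psi)$ and $\sigma=O(\psi)$. Then
$\Psi(n,h,\eps)\le(1+o(1))(\psi+\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $\eps\le1$, because $\sigma(n,1)\le2$. Since
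$\sigma=O(\psi)=O(\sqrt n)$, we have $\sigma=(2+o(1))/\eps$, and so
$1/\eps=O(\psi)$. Let
\[
g=\psi^{3/4},\qquad \gamma_i=g^{-i},\qquad
\eta=3h\gamma_3=O(\psi^{-5/4})=o(\eps),\qquad \eps'=\eps-2\eta .
\]
Let $F_0$ and $\ell$ be given by Lemma~\ref{lem:kry} for $\eps'$. Join the roots
of $F_0$ other than $r$ to $r$, at a cost of at most
$(1+o(1))\sigma\cdot\omega(T)$. The function $\ell$ is fixed from now on.

For $i=1,2,3$, we obtain $F_i$ from $F_{i-1}$ by detaching two kinds of
\emph{hubs} from their parents.
\begin{itemize}
\item The \emph{size hubs} are the new roots that arise when $F_{i-1}$ is cut at
size $n/K^i$.
\item Choose $U_i$ uniformly in $[0,1)$. A vertex $v$ with parent $u$ in
$F_{i-1}$ is a \emph{scale hub} if $\ell(u)<e^{\gamma_i(U_i+z)}\le\ell(v)$ for
some integer $z$.
\end{itemize}
Each hub is joined by a new edge to $r$ if $i=1$, and to the root of its
component in $F_{i-1}$ if $i>1$. By induction, the following hold. Each root $y$
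of $F_i$ is reached from $r$ by a path of at most $i$ hops and length at most
$\ell(y)$. Each branch of $F_i$ has fewer than $n/K^i$ vertices. And every $v$
in the component of $y$ satisfies
\begin{equation}\label{eq:thin}
\ell(y)\le\ell(v)\le e^{\gamma_i}\ell(y).
\end{equation}

\smallskip\noindent\emph{The weight of the new edges.}
For $i=1$ there are at most $K$ size hubs, and the edge of each weighs at most
$\omega(T)$. For $i>1$, each branch of $F_{i-1}$ contains at most $K$ size hubs,
so their edges have load at most $K$. In both cases the size hubs cost at most
$K\omega(T)$.

Next, let $e=(u,v)$ be an edge of $F_{i-1}$, where $u$ is the parent, so that
$\ell(v)=\ell(u)+\omega(e)$. If $v$ is a scale hub, its new edge weighs at most
$\omega(e)+\gamma_{i-1}\ell(u)$. For $i=1$ this holds because
$\rho(v)\le\ell(v)$, and for $i>1$ it follows from \eqref{eq:thin}. If
$\ell(u)>0$, then $v$ is a scale hub with probability at most
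$\omega(e)/(\gamma_i\ell(u))$. So the expected cost of $v$ is at most
$(1+g)\,\omega(e)$, and this is also true if $\ell(u)=0$. For a suitable choice
of the $U_i$, all the hubs together cost at most
$3(K+1+g)\,\omega(T)=o(\psi)\,\omega(T)$.

\smallskip\noindent\emph{Completing the tree.}
Apply Theorem~\ref{thm:upper}, with depth $h-3$, to each branch of $F_3$
together with the root of its component. These trees are edge-disjoint, and each
has at most $\lfloor n/K^3\rfloor+1$ vertices, where $n/K^3\ge1$ by
\eqref{eq:basic}. By Lemma~\ref{lem:stab}(a) with $j=3$, the load is at most
$(1+o(1))\psi$. We obtain a spanning tree of depth at most $h$ and lightness at
most $(1+o(1))(\psi+\sigma)$.

It remains to bound the root-stretch. Let $v$ lie in the component of $F_3$ with
root $y$. By \eqref{eq:thin}, any two points of this component are within
distance $2(e^{\gamma_3}-1)\ell(y)\le3\gamma_3\ell(y)$. The path from $y$ to $v$
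has at most $h$ edges, so the path from $r$ to $v$ has length at most
\[
(1+\eta)\,\ell(y)\le(1+\eta)(1+\eps')\rho(v)\le(1+\eps)\rho(v).\qedhere
\]
\end{proof}

\subsection{Lower Bounds}\label{sec:spider}

Let $\eps/2<B\le1$, and let $J$ and $s$ be positive integers with $Js+2\le n$.
Take a center $c$ with $J$ \emph{legs}. Each leg is a path of length $B$ that
starts at $c$ and consists of $s$ further, evenly spaced, points. Join the root
$r$ to the tip of every leg by an edge of length $1$, and take the shortest-path
metric. We pad this space to $n$ points with copies of $r$. The copies can be
merged with $r$ in any tree, so we ignore them. The MST weighs at most $1+JB$.

Let $S$ be a spanning tree of depth at most $h$ and root-stretch $1+\eps$. A
path from $r$ to the tip of a leg, whose first edge does not end in that leg,
has length at least $1+2B>1+\eps$. Therefore \emph{every leg contains a child of
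$r$ in $S$}. The edge from $r$ to such a child weighs at least $1$.

\begin{lemma}\label{lem:star}
For all $n$, $h$ and $\eps$, we have $\Psi(n,h,\eps)\ge\max\{L,(1-2/n)\sigma\}$.
\end{lemma}

\begin{proof}
The first bound is Theorem~\ref{thm:line}. It implies the second if $n=2$ or
$\eps\ge2$. Otherwise, take $s=1$ and $J=n-2$. The lightness is at least
$J/(1+JB)$. As $B$ decreases to $\eps/2$, this tends to
$2J/(2+J\eps)\ge(1-2/n)\sigma$.
\end{proof}

\begin{lemma}\label{lem:both}
If $m\to\infty$ and $\sigma=\Theta(\psi)$, then
$\Psi(n,h,\eps)\ge(1-o(1))(\psi+\sigma)$.
\end{lemma}

\begin{proof}
As before, $\sigma=(2+o(1))/\eps$. Take
\[
B=(1+1/m)\,\eps/2,\qquad J=\lceil m/\eps\rceil,\qquad s=\lfloor(n-2)/J\rfloor .
\]
By \eqref{eq:basic}, $J=K\cdot\Theta(m^2)$ and $n/K\ge\sqrt n\ge e^{m/2}$, so
$s=nK^{-1}e^{o(m)}$. Also, $B\psi=\Theta(1)$ and $JB\to\infty$.

Charge each edge of $S$ to the leg that contains its child endpoint, if there is
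one. We claim that every leg is charged at least $1+(1-o(1))B\psi$. This is
clear if the leg contains at least $m$ children of $r$.

Otherwise, the edges from $r$ contribute at least $1$, and we delete them.
Consider a vertex of the leg whose parent is $c$ or lies in another leg. Such a
vertex has depth at least $2$ in $S$. Attach it to $c$, which does not increase
the weight of its edge. We obtain a forest on the leg together with $c$, whose
roots are $c$ and the children of $r$ in the leg. It has at most $m+1$
components and depth at most $h-1$. Let $x=s/(m+1)$. By
Corollary~\ref{cor:forest} and Lemma~\ref{lem:stab}(a) with $j=1$, this forest
weighs at least
\[
B\sum_{k\ge0}\bigl(1-D(k,h-1)/x\bigr)_+=(1-o(1))B\psi .
\]
This proves the claim. The lightness of $S$ is therefore at least
\[
\frac{J\,(1+(1-o(1))B\psi)}{1+JB}=(1-o(1))(1/B+\psi)=(1-o(1))(\sigma+\psi).\qedhere
\]
\end{proof}

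\begin{proof}[Proof of Theorem~\ref{thm:sllt}]
The first assertion follows from Lemmas~\ref{lem:all} and~\ref{lem:star}; for
$n=2$, note that $\sigma\le2\le2L$. For the second assertion, we may assume that
$\sigma/L$ converges in $[0,\infty]$. If the limit is infinite, then
$n\ge\sigma\to\infty$, and the same two lemmas suffice.

Otherwise $\sigma=O(L)$, and so $L\to\infty$. By Lemma~\ref{lem:stab}(a,b), we
have $m\to\infty$ and $L=(1+o(1))\psi$. The lower bound is given by
Lemma~\ref{lem:star} if $\sigma/L\to0$, and by Lemma~\ref{lem:both} if not. For
the upper bound, we may assume that either $h/\psi\to\infty$ or $h=O(\psi)$. In
the first case it follows from Lemmas~\ref{lem:all} and~\ref{lem:stab}(c), and
in the second case from Lemma~\ref{lem:three}.
\end{proof}

\appendix
\section{Properties of the Delannoy Numbers}\label{app}

The growth rate $\Phi$ is known \cite{PW}. We need a bound that is uniform in
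the ratio $p/q$, and so we include a proof. It uses a theorem of Darroch
\cite{Dar}: if a sum of independent Bernoulli variables has an integer mean,
then this mean is a most likely value of the sum.

\begin{proof}[Proof of Lemma~\ref{lem:del}]
Define $u>0$ by $\ln(1+u)=\arsinh(q/p)$, that is, by
\[
\frac{u(u+2)}{2(1+u)}=\frac qp .
\]
Then $\ln(1+2/u)=\arsinh(p/q)$, so $e^{\Phi(p,q)}=(1+u)^p(1+2/u)^q$. Let
$Y\sim\mathrm{Bin}(p,u/(1+u))$ and $Z\sim\mathrm{Bin}(q,2/(u+2))$ be
independent. By \eqref{eq:sum},
\[
D(p,q)=e^{\Phi(p,q)}\Pr[Y=Z].
\]
This gives the upper bound.

Let $\mu=\min\{p,q\}$. By the choice of $u$, the variables $Y$ and $Z$ have the
same mean, which is at most $\mu$. So $Y-Z$ has mean $0$ and variance at most
$2\mu$. By Chebyshev's inequality, it lies with probability at least $3/4$ in a
fixed set of at most $4\sqrt{2\mu}+1\le7\sqrt\mu$ integers. By Darroch's
theorem, applied to $Y+(q-Z)$, a most likely value of $Y-Z$ is $0$. Hence
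$\Pr[Y=Z]\ge3/(28\sqrt\mu)\ge1/(10\sqrt\mu)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
(a) For $q\in[h/2,h]$ we have $\arsinh(\psi/q)=\ln K+O(1)$. Therefore
$\Phi(\psi,h)-\Phi(\psi,h-j)=j\ln K+O(1)$, and $\ln x=\Phi(\psi,h-j)+o(m)$. Fix
$\delta\in(0,1)$. By \eqref{eq:elastic},
\[
\Phi((1-\delta)\psi,h-j)\le\ln x-\Omega(m),\qquad
\Phi((1+\delta)\psi,h-j)\ge\ln x+\Omega(m).
\]
So $\psi(x,h-j)$ lies between $(1-\delta)\psi$ and $(1+\delta)\psi$. By
Lemma~\ref{lem:del}, $D(k,h-j)/x=e^{-\Omega(m)}$ for all $k\le(1-\delta)\psi$,
and $D(k,h-j)>x$ for $k=\lceil(1+\delta)\psi\rceil$. Letting $\delta\to0$ gives
both estimates. For the claim about $L$, take $j=0$ and $x=2n-1$, and note that
$L=\frac{2n-1}{2n-2}\sum_k(1-D(k,h)/x)_+$.

(b) Let $k=\lceil\psi\rceil$. Then
$\Phi(k+1,h)-\ln n\ge\arsinh(h/(k+1))\to\infty$. By Lemma~\ref{lem:del},
$D(k+1,h)/n\to\infty$.

(c) We have $\binom{h+k}{k}=\sum_j\binom kj\binom hj$ and
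$2^j\binom kj\le\binom{2k}j$. So \eqref{eq:sum} implies that
\[
2^{-k}D(k,h)\le\binom{h+k}{k}\qquad\text{and}\qquad D(k,h)\le\binom{h+2k}{2k}.
\]
Let $\xi$ be the least $k$ with $a(k,h)\ge n-1$. The second inequality gives
$\kappa\le2\xi$. If $\xi=1$, then $L=1$. Suppose that $\xi\ge2$. By
\eqref{eq:rec}, the increments of $a(\cdot,h)$ are non-decreasing, so
$a(k,h)\le(n-1)k/(\xi-1)$ for $k\le\xi-1$. Thus
$L\ge\sum_{k<\xi}(1-k/(\xi-1))=\xi/2$. In both cases $\kappa\le4L$.

Finally, suppose that $\psi\to\infty$ and $h/\psi\to\infty$. Fix
$\delta\in(0,1)$, and let $k=\lceil(1+\delta)\psi\rceil$. By the first
inequality and Lemma~\ref{lem:del},
\[
\ln\binom{h+k}{k}\ge\Phi(k,h)-O(\psi)\ge
\ln n+\delta\psi\arsinh\frac{h}{3\psi}-O(\psi).
\]
This eventually exceeds $\ln n$, and then $\kappa\le k$.
\end{proof}

\end{document}
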